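\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Solitary waves on deep water]{One Fourier transform rules out solitary waves on 2D deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babenko's equation for gravity waves on two-dimensional deep water is shown, in a few lines, to have no nontrivial solution in $H^1(\R)$. The proof uses Plancherel's theorem and the Cauchy--Schwarz inequality in place of the decay estimates of Hur and the commutator estimates of Ifrim and Tataru.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note gives an elementary proof that the equation
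\begin{equation}\label{E:deep}
\H w'=\mu\big(w+w\H w'+\H(ww')\big)
\end{equation}
has no solitary wave solutions. The equation goes back to Babenko \cite{Bab} and governs steady, irrotational gravity waves on a two-dimensional fluid of infinite depth. The unknown $w:\R\to\R$ is the surface elevation in a conformal parametrization. The parameter is $\mu=g/c^2$, with $g$ the acceleration of gravity and $c$ the wave speed. A prime stands for $d/dx$, and
\[
\H f(x)=\frac1\pi\,PV\!\int_{-\infty}^\infty\frac{f(t)}{x-t}\,dt
\]
is the Hilbert transform.

\medskip

Solitary gravity waves do exist over a flat bed, with small amplitude \cite{FH, Bea} and with large amplitude \cite{AT}. They also exist on deep water once surface tension is included \cite{IK}. Hur \cite{Hur} showed that gravity alone does not support them on deep water, under a decay assumption which Ifrim and Tataru \cite{IT} later removed.

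\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\hat f(\xi)=\int_{-\infty}^\infty f(x)e^{-ix\xi}\,dx$ for the Fourier transform. The Sobolev space $H^1(\R)$ consists of the real-valued $f$ with $f,f'\in L^2(\R)$. Equations between functions of $x$ hold almost everywhere.

\begin{theorem}\label{T:main}
Let $\mu\in\R$. If $w\in H^1(\R)$ satisfies \eqref{E:deep}, then $w\equiv0$.
\end{theorem}

This contains both parts of the main theorem of \cite{Hur}. There the same conclusion is reached for $w\in H^1(\R)$ under further hypotheses. For $\mu>0$, the solution is to lie in a weighted H\"older space $C^{1+\alpha}_{1+\epsilon}(\R)$, so that $w$ and $w'$ are $O(|x|^{-1-\epsilon})$. For $\mu\leq0$, it is to lie in $C^{1+\alpha}(\R)$ and satisfy $\inf(1+\H w')>0$. None of these hypotheses is needed below.

\medskip

The first results in this direction, by Sun \cite{Sun} and Craig \cite{Cra}, excluded waves of one sign. Hur dispensed with the sign condition by testing \eqref{E:deep} against $xw'$, which gives the Pohozaev identity $\mu\int w^2\,dx=0$. That calculation is short, but it requires $xw'\in L^2(\R)$, and the difficulty lies in proving so much decay. For $\mu>0$ it comes from a bootstrap modeled on \cite{Sun}. For $\mu<0$ it comes from analyticity, the Plotnikov transformation and eigenfunction bounds for relativistic Schr\"odinger operators \cite{CMS}.

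The closest earlier work is \cite[Section~3]{IT}. Ifrim and Tataru start from a critical regularity assumption, reduce it to $H^1$, and exclude $H^1$ solutions of the complex form of \eqref{E:deep}. Thus the $H^1$ statement is in essence theirs, and what is offered here is the proof. They replace the weight $x$ by a cutoff function at a large scale. The commutator of the cutoff with the Hilbert transform must then be shown to be negligible. This they do by combining a Coifman--Meyer estimate with a separation of low and high frequencies.

\medskip

We use the weight $e^{-ix\xi}$ instead. In other words, we multiply \eqref{E:deep} by $w'$ and take the Fourier transform. All terms but one combine into a convolution which, because of an exact cancellation, extends only over the interval $(0,\xi)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{E:key}
|\mu|\,\big|\widehat{w^2}(\xi)\big|\leq\frac{\xi}{2}\,\|w\|\,\|w-\mu w^2\|\qquad(\xi>0),
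\end{equation}
and Hur's identity follows as $\xi\to0$. There is no cutoff to remove and no commutator to estimate, and no decay or additional regularity has to be established.

Several ingredients are borrowed. The target identity $\mu\int w^2\,dx=0$ is from \cite{Hur}. The use of a bounded weight, and the observation that only low frequencies contribute to the error, are from \cite{IT}. An equivalent form of Lemma~\ref{L:bilinear} occurs in the passage from Babenko's equation to Bernoulli's law in \cite{BDT} and \cite[Lemma~2.2]{Hur}. The cancellation in Lemma~\ref{L:low} is the classical one behind Cotlar's identity \cite{Cot}, and it is akin to the Pohozaev identities for half-harmonic maps in \cite{DaL}. Everything that we use beyond the textbook facts of Section~\ref{SS:fourier} is proved below.

The argument is confined to two dimensions. Fully localized gravity waves in three dimensions have recently been excluded, under regularity and integrability assumptions, by Lokharu and Nilsson \cite{LN}, who use an anisotropic integral identity.

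\section{Formulation}\label{S:formulation}

We recall where \eqref{E:deep} comes from, and then put it in the form that the proof requires.

\subsection{The free boundary problem}
In a frame moving with the wave, the complex potential maps the fluid conformally onto the lower half plane. The surface becomes the curve $x\mapsto(x+\H w(x),w(x))$, and the condition of constant pressure reads
\[
(1-2\mu w)\big((1+\H w')^2+(w')^2\big)=1.
\]
For sufficiently regular waves this is equivalent to \eqref{E:deep}; see \cite[Section~2]{Hur}. The equivalence explains the interest of Theorem~\ref{T:main} but plays no part in its proof.

\subsection{The Fourier transform}\label{SS:fourier}
If $f,g\in L^2(\R)$, then $\widehat{\H f}(\xi)=-i\operatorname{sgn}(\xi)\hat f(\xi)$, and Plancherel's theorem gives
\begin{equation}\label{E:plancherel}
\|\hat f\|^2=2\pi\|f\|^2,\qquad
\widehat{fg}(\xi)=\frac1{2\pi}\int_{-\infty}^\infty\hat f(\eta)\hat g(\xi-\eta)\,d\eta\quad\text{for every }\xi\in\R.
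\end{equation}
For $f\in H^1(\R)$, the transforms of $f'$ and $\H f'$ are $i\xi\hat f(\xi)$ and $|\xi|\hat f(\xi)$.

If $w\in H^1(\R)$, then $w$ is bounded and $w^2\in H^1(\R)$, with $(w^2)'=2ww'$. In particular each term of \eqref{E:deep} lies in $L^2(\R)$. Moreover $w^2$ and $(w^2)'$ are integrable. Hence $\widehat{w^2}$ is continuous, and the transform of $(w^2)'$ equals $i\xi\,\widehat{w^2}(\xi)$ for every $\xi$.

\subsection{Reduction to a bilinear identity}

\begin{lemma}\label{L:bilinear}
If $w\in H^1(\R)$ satisfies \eqref{E:deep}, then $u=w-\mu w^2\in H^1(\R)$ satisfies
\begin{equation}\label{E:bilinear}
\mu(w^2)'=u'\H w'+w'\H u'.
\end{equation}
\end{lemma}

\begin{proof}
Since $u'=(1-2\mu w)w'$, equation \eqref{E:deep} gives
\[
(1-2\mu w)\H w'+\H u'=2\big(\H w'-\mu w\H w'-\mu\H(ww')\big)=2\mu w.
\]
Multiply by $w'$.
\end{proof}

\section{Non-existence}\label{S:proof}

The right side of \eqref{E:bilinear} vanishes to second order at zero frequency, whatever $u$ and $w$ may be.

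\begin{lemma}\label{L:low}
Let $u,w\in H^1(\R)$ and $B=u'\H w'+w'\H u'$. Then $|\hat B(\xi)|\leq\frac12\xi^2\|u\|\,\|w\|$ for every $\xi>0$.
\end{lemma}

\begin{proof}
By \eqref{E:plancherel},
\[
\hat B(\xi)=\frac{i}{2\pi}\int_{-\infty}^\infty\big(\eta\,|\xi-\eta|+|\eta|\,(\xi-\eta)\big)\,\hat u(\eta)\hat w(\xi-\eta)\,d\eta.
\]
The factor in parentheses is zero when $\eta$ and $\xi-\eta$ have opposite signs, that is, outside $[0,\xi]$. On $[0,\xi]$ it equals $2\eta(\xi-\eta)$, which lies between $0$ and $\xi^2/2$. By the Cauchy--Schwarz inequality and \eqref{E:plancherel},
\[
|\hat B(\xi)|\leq\frac{\xi^2}{4\pi}\,\|\hat u\|\,\|\hat w\|=\frac{\xi^2}{2}\,\|u\|\,\|w\|.\qedhere
\]
\end{proof}

The left side of \eqref{E:bilinear} can do the same only if $\mu\int w^2\,dx=0$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take the Fourier transform of \eqref{E:bilinear} at $\xi>0$. Lemma~\ref{L:low} gives
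\[
|\mu|\,\xi\,\big|\widehat{w^2}(\xi)\big|\leq\tfrac12\xi^2\|u\|\,\|w\|.
\]
Dividing by $\xi$ we obtain \eqref{E:key}. Since $\widehat{w^2}$ is continuous, letting $\xi\to0$ yields
\[
|\mu|\int_{-\infty}^\infty w^2\,dx=|\mu|\,\widehat{w^2}(0)=0.
\]
If $\mu\neq0$, then $w\equiv0$. If $\mu=0$, then \eqref{E:deep} says that $|\xi|\hat w(\xi)=0$ almost everywhere, and again $w\equiv0$.
\end{proof}

\end{document}
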